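\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oO}{\overline{\mathcal{O}}}
\newcommand{\uX}{\underline{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\edd}{edd}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Spec}{Spec}

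\begin{document}

\title[Ages of rational points]{Ages of rational points \\ and the stacky Lang--Vojta conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

Let $X$ be a smooth, proper, geometrically irreducible Deligne--Mumford stack of dimension $n\geq 1$ over a number field $K$. Suppose its coarse space $\uX$ is projective, and let $H$ be an ample line bundle on $\uX$. {\sc Ellenberg}, {\sc Satriano} and {\sc Zureick-Brown} \cite{ESZB} attach to each $x\in X(K)$ a real number, its \defi{expected deformation dimension}. Up to a bounded function it is
\begin{equation}\label{eq:edd}
\edd(x)\;=\;-h_{K_X}(x)+\sum_{v}\bigl(1-\age_v(x)\bigr)\log q_v .
\end{equation}
Here $v$ runs over the primes at which $x$ does not extend to an integral point, $q_v$ is the size of the residue field, and $\age_v(x)\geq 0$ records how inertia acts on the tangent space (\S\ref{ss:ages}). They proposed a Lang--Vojta conjecture for stacks \cite[\S4.7]{ESZB}: this number can be appreciably negative only along a proper closed substack. We derive their conjecture, in every dimension and over every number field, from {\sc Vojta}'s conjecture for varieties (Conjecture~\ref{conj:Vojta}).

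\begin{thmintro}\label{thm:A}
Assume {\sc Vojta}'s conjecture for $K$-rational points. For every $\delta>0$ and every real number $c$, the points $x\in X(K)$ with
\[
\edd(x)+\delta\, h_H(x)<c
\]
lie in a proper closed substack of $X$.
\end{thmintro}

Theorem~\ref{thm:A} comes from an inequality that also allows a boundary and points of bounded degree. Given a normal crossings divisor $D\subset X$, we compute ages on $T_X(-\log D)$. For $x\in X(L)$ outside $D$, let $\Sigma(x)$ be the set of primes of $L$, away from a fixed finite set, at which $x$ meets $D$ or has positive age.

\begin{thmintro}\label{thm:B}
Assume {\sc Vojta}'s conjecture for points of degree at most $r$. For every $\epsilon>0$ there is a proper closed substack $Z\subset X$, containing $D$, such that
\[
h_{K_X+D}(x)+\frac{1}{[L:K]}\sum_{w\in\Sigma(x)}\bigl(\age_w(x)-1\bigr)\log q_w
\;\leq\; d_K(L)+\epsilon\, h_H(x)+O(1)
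\]
whenever $[L:K]\leq r$ and $x\in X(L)$ lies outside $Z$.
\end{thmintro}

The hypothesis of Theorem~\ref{thm:A} is also necessary. The following statement is unconditional.

\begin{thmintro}\label{thm:C}
Let $Y/K$ be a smooth projective variety, $E\subset Y$ a simple normal crossings divisor, and $Y_m$ the stack obtained by taking an $m$-th root of each component of $E$. Then {\sc Vojta}'s conjecture holds for the $K$-rational points of $(Y,E)$ if and only if the conclusion of Theorem~\ref{thm:A} holds for every $Y_m$.
\end{thmintro}

\tableofcontents

\section{Introduction}

\subsection{The expected deformation dimension}

Over the function field of a curve, a rational point of $X$ is a map to $X$ from an orbifold curve. One can deform the map, and one can move the orbifold points. Riemann--Roch predicts how many parameters there are in all, and \eqref{eq:edd} is the arithmetic form of that prediction. It is the quantity from which the exponent in the Batyrev--Manin--Malle conjecture of \cite{ESZB} is defined. The stacky Lang--Vojta conjecture concerns the other end of the range, where the predicted number of parameters is negative.

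When $X$ is a variety, $\edd=-h_{K_X}$, and the conjecture is {\sc Vojta}'s inequality with empty divisor. For stacky curves over $\QQ$ with coarse space $\mathbb P^1$, {\sc Nasserden} and {\sc Xiao} \cite{NX} proved it equivalent to the $abc$ conjecture. We know of no general result in higher dimension. In \cite[\S4.7]{ESZB} the authors ask how their conjecture for a root stack is related to {\sc Vojta}'s general $abc$ conjecture \cite{Vojta} for the underlying pair. Theorem~\ref{thm:C} answers this question.

Theorems~\ref{thm:A} and~\ref{thm:B} are conditional. Proofs of {\sc Vojta}'s conjecture were announced in December 2026, by {\sc Alp\"oge} and a collaborator and in \cite{OpenAI}. We have not verified these proofs and keep the conjecture as a hypothesis. For a given $(X,D)$ we need it for only one pair $(Y,E)$, const}ructed in Proposition~\ref{prop:geometry}.

\subsection{Ages and discriminants}

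The closest earlier inequality is due to {\sc Abramovich} and {\sc V\'arilly-Alvarado} \cite[Proposition~3.2]{AVA}; see also {\sc Grieve} \cite{Grieve}. It too assumes {\sc Vojta}'s conjecture. For $D=0$ and $L=K$ it reads
\begin{equation}\label{eq:AVA}
h_{K_X}(x)\;\leq\;\sum_v\bigl(1-1/e_v\bigr)\log q_v+\epsilon\, h_H(x)+O(1),
\end{equation}
where $e_v$ is the ramification index needed to make $x$ integral at $v$. A positive age is at least $1/e_v$, so Theorem~\ref{thm:B} implies \eqref{eq:AVA}.

The two inequalities differ most when ages exceed $1$. In \eqref{eq:AVA}, every ramified prime allows the height to be larger. In Theorem~\ref{thm:B}, a prime of age greater than $1$ enters with the opposite sign, and one obtains an upper bound for the ramification itself. Here is a case in which \eqref{eq:AVA} gives no information.

\begin{corollary}\label{cor:twists}
Assume {\sc Vojta}'s conjecture for $K$-rational points. Let $B/K$ be an abelian variety with an ample symmetric N\'eron--Tate height $\hat h$. Let $\ell$ be a prime with $(\ell-1)\dim B\geq 3$, and let $A$ be the kernel of the sum map $B^\ell\to B$. For every $C>0$ there is a proper closed subset $Z\subset A$ with the following property. If $L/K$ is cyclic of degree $\ell$ with group $\langle\tau\rangle$ and discriminant $\mathfrak d_{L/K}$, and $P\in B(L)$ has trace zero, then
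\[
\hat h(P)\geq C\log N\mathfrak d_{L/K}
\qquad\text{or}\qquad (P,\tau P,\dots,\tau^{\ell-1}P)\in Z .
\]
\end{corollary}

When no age lies strictly between $0$ and $1$, ramified primes can simply be ignored. On the moduli stack of abelian varieties this gives an inequality of Szpiro type to which primes of potentially good reduction do not contribute. We write $\lambda$ for the Hodge line bundle.

\begin{corollary}\label{cor:Ag}
Assume {\sc Vojta}'s conjecture. Let $g\geq5$, $r\geq1$ and $\epsilon>0$. Outside a proper closed subset of the moduli space, every principally polarized abelian variety $A$ of dimension $g$ over a field $L$ with $[L:K]\leq r$ satisfies
\[
(g+1-\epsilon)\,h_\lambda(A)\;\leq\;\frac1{[L:K]}\sum_w\log q_w+d_K(L)+O(1),
\]
where $w$ runs over the primes at which $A$ does not have potentially good reduction.
\end{corollary}

\subsection{Multiplicities and tangent lattices}

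We pass from $X$ to a resolution $Y$ of its coarse space, with a divisor $E$ that contains the boundary and the whole locus where the stack structure changes. The canonical height goes up by the height of an effective divisor $J$, the logarithmic Jacobian. In exchange, the truncated counting function of $E$ picks up new primes. The task is to show that the multiplicity along $J$ pays for each of them.

This multiplicity is the relative index of two lattices in one tangent space. The lattice coming from $Y$ is defined over the ground field, while the one coming from $X$ may appear only after a ramified extension. That is enough to show that the multiplicity equals the age plus a nonnegative integer (Lemma~\ref{lem:local}).

The link between ages and discrepancies goes back to {\sc Reid} \cite{Reid} and {\sc Tai} \cite{Tai}, and the weights $\age-1$ occur in the orbifold canonical class of {\sc Darda} and {\sc Yasuda} \cite{DY}. Resolutions were used by {\sc Yasuda} \cite{Yasuda} to carry {\sc Vojta}'s conjecture over to singular varieties. As in \cite{AVA}, we compute heights on a finite cover of the stack by a scheme.

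\section{Preliminaries}

Throughout, $S$ is a finite set of places of $K$ containing the archimedean ones, and $L$ is a finite extension of $K$. Unless stated otherwise, $w$ denotes a prime of $L$ that does not lie over $S$.

\subsection{Discriminants and heights}

Put $d_K(L)=[L:K]^{-1}\log N\mathfrak d_{L/K}$. Heights are normalized relative to $K$, so that a prime $w$ of $L$ has weight $[L:K]^{-1}\log q_w$.

If $\mathcal L$ is a line bundle on $X$, some power $\mathcal L^{\otimes m}$ descends to $\uX$. We let $h_{\mathcal L}(x)$ be $1/m$ times the corresponding Weil height of the image of $x$. This is the stable height of \cite{ESZB}. For a morphism $f\colon W\to X$ from a projective scheme we have $h_{\mathcal L}\circ f=h_{f^*\mathcal L}+O(1)$.

\subsection{Counting functions}

Let $\sW$ be a projective model over $\cO_{K,S}$ of an integral projective $K$-scheme $W$, and let $\sJ$ be an effective Cartier divisor on $\sW$ with generic fiber $J$. For $z\in W(L)$ outside $J$, let $n_w(\sJ,z)$ be the intersection multiplicity at $w$. Local heights of an effective divisor are bounded below \cite[Chapter~10]{Lang}, so
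\begin{equation}\label{eq:FMT}
\frac1{[L:K]}\sum_w n_w(\sJ,z)\log q_w\;\leq\; h_J(z)+O(1),
\end{equation}
with a constant independent of $L$ and $z$. The \defi{truncated counting function} over $L$ is
\[
N^{(1)}_L(J,z)=\frac1{[L:K]}\sum_{w\,:\,n_w(\sJ,z)>0}\log q_w .
\]

\subsection{Ages}\label{ss:ages}

After enlarging $S$, the pair $(X,D)$ extends to a smooth proper Deligne--Mumford stack $\sX$ over $\cO_{K,S}$ with a relative normal crossings divisor $\sD$. We may assume that the orders of all stabilizers are invertible in $\cO_{K,S}$.

Fix $w$. Let $F=L_w$ have valuation ring $\cO$, and let $\oO$ be the valuation ring of an algebraic closure $\overline F$. Normalize the valuation of $\overline F$ so that $F^\times$ has value group $\ZZ$. For an inclusion $\Lambda'\subset\Lambda$ of free $\oO$-modules of rank $n$, write $[\Lambda:\Lambda']\in\QQ_{\geq0}$ for the valuation of its determinant. This index is additive in towers. If the inclusion comes from an inclusion of $\cO$-lattices, the index is the length of their quotient.

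Let $x\in X(L)$ lie outside $D$, and let $T_x=x^*T_X$, an $L$-vector space of dimension $n$. Since $\sX$ is proper, $x$ extends to $\xi\colon\Spec\oO\to\sX$, and the extension is unique up to unique isomorphism. We say that $x$ \defi{meets} $D$ at $w$ if $\xi$ sends the closed point into $\sD$. There are canonical lattices
\[
\Lambda_w(x)=\xi^*T_{\sX}(-\log\sD)\subset T_x\otimes\overline F,
\qquad
\Lambda^0_w(x)=\Lambda_w(x)\cap(T_x\otimes F),
\]
over $\oO$ and $\cO$ respectively. Define the \defi{age} by
\[
\age_w(x)=[\Lambda_w(x):\Lambda^0_w(x)\otimes\oO].
\]
It vanishes if $x$ extends to a point of $\sX(\cO)$. In particular, $\Sigma(x)$ is finite. The next lemma recovers the familiar formula.

\begin{lemma}\label{lem:age}
There is an integer $e$, prime to $q_w$, and an automorphism of the reduction of $\xi$, of order dividing $e$, with the following property. If its eigenvalues on $T_\sX(-\log\sD)$ are written as $\zeta^{-a_1},\dots,\zeta^{-a_n}$, with $0\leq a_i<e$ and $\zeta$ a suitable primitive $e$-th root of unity, then $\age_w(x)=\sum a_i/e$. In particular $\age_w(x)<n$.
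\end{lemma}

\begin{proof}
By uniqueness of $\xi$, the lattice $\Lambda_w(x)$ is stable under the Galois group of $F$. Lattices descend along unramified extensions, so we may replace $F$ by its maximal unramified extension without changing the age.

\'Etale locally on its coarse space, $\sX$ is the quotient of an affine scheme by a finite group of invertible order. Hence $\xi$ is defined over $\cO'=\cO[\varpi^{1/e}]$, for a uniformizer $\varpi$ and some $e$ prime to $q_w$. Let $\tau$ generate the Galois group of this extension, with $\tau\varpi^{1/e}=\zeta\varpi^{1/e}$. It acts semilinearly on the $\cO'$-module $\xi^*T_\sX(-\log\sD)$, and on the special fiber it acts through an automorphism of the reduction of $\xi$. Since $e$ is invertible, an eigenbasis of the special fiber lifts to a basis $u_1,\dots,u_n$ with $\tau u_i=\zeta^{-a_i}u_i$. The invariant lattice $\Lambda_w^0(x)$ then has basis $\varpi^{a_i/e}u_i$.
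\end{proof}

It follows that enlarging $S$, and hence changing the model, alters the sums in \eqref{eq:edd} and in Theorem~\ref{thm:B} by a bounded amount.

\subsection{The expected deformation dimension}

In \cite{ESZB}, the height attached to a vector bundle is the sum of a stable height and of local discrepancies. The expected deformation dimension is minus the height attached to $\Omega_X$, plus the sum of $\log q_v$ over the primes where $x$ is not integral. For $\Omega_X$ the stable height is $h_{K_X}$, and the local discrepancy at $v\notin S$ is $\age_v(x)\log q_v$, computed with $D=0$. Dropping the bounded terms at $S$ gives \eqref{eq:edd}, which we take as the definition. Theorem~\ref{thm:A} allows any constant $c$, so bounded terms do not affect it.

\subsection{Vojta's conjecture}

\begin{conjecture}[{\sc Vojta} {\cite[Conjecture~2.3]{Vojta}}]\label{conj:Vojta}
Suppose given a smooth projective variety $Y/K$, a normal crossings divisor $E$ and a big line bundle $H$ on $Y$, an integer $r\geq1$ and a real number $\epsilon>0$. Outside some proper closed subset of $Y$ containing $E$, every $y\in Y(\overline K)$ with $[K(y):K]\leq r$ satisfies
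\[
h_{K_Y+E}(y)\;\leq\; N^{(1)}_{K(y)}(E,y)+d_K(K(y))+\epsilon\, h_H(y)+O(1).
\]
\end{conjecture}

By Kodaira's lemma it is equivalent to require this for a single ample $H$. The image in $\uX$ of a point of $X(L)$ may be defined over a smaller field than $L$. This causes no difficulty:

\begin{lemma}\label{lem:field}
If $K\subset L_0\subset L$ and $y\in Y(L_0)$ lies outside $E$, then
\[
N^{(1)}_{L_0}(E,y)+d_K(L_0)\;\leq\; N^{(1)}_L(E,y)+d_K(L).
\]
\end{lemma}

\begin{proof}
Let $e_w$ be the ramification index of $w$ over $L_0$. The difference $N^{(1)}_{L_0}(E,y)-N^{(1)}_L(E,y)$ equals $[L:K]^{-1}\sum(e_w-1)\log q_w$, summed over the primes where $y$ meets $E$. The different of $L/L_0$ has valuation at least $e_w-1$ at $w$, and the logarithm of its norm is $[L:K]\,(d_K(L)-d_K(L_0))$.
\end{proof}

\section{Comparing a stack with a resolution of its coarse space}

Nothing in this section depends on a conjecture.

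\subsection{The logarithmic Jacobian}

Let $\pi\colon X\to\uX$ be the coarse moduli map. Over a dense open subset it is a gerbe with finite \'etale band, hence \'etale. Choose a smooth dense open subset $U\subset\uX$, disjoint from $\pi(D)$, over which $\pi$ is \'etale. Over $U$, the differential of $\pi$ identifies $T_X$ with $\pi^*T_U$.

By {\sc Hironaka}'s theorem there is a birational morphism $p\colon Y\to\uX$ from a smooth projective variety, which is an isomorphism over $U$, such that $E=Y\smallsetminus U$ is a simple normal crossings divisor.

\begin{proposition}\label{prop:geometry}
There are a normal integral projective $K$-scheme $W$, a finite surjective morphism $g\colon W\to Y$, and a morphism $f\colon W\to X$ with $\pi f=pg$, such that:
\begin{enumerate}
\item the identification of tangent bundles over $g^{-1}(U)$ extends to a homomorphism
\[
\theta\colon g^*T_Y(-\log E)\longrightarrow f^*T_X(-\log D);
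\]
\item the zero divisor $J$ of $\det\theta$ satisfies $g^{-1}(E)=J\cup f^{-1}(D)$ as sets.
\end{enumerate}
The class of $J$ is $g^*(K_Y+E)-f^*(K_X+D)$.
\end{proposition}

\begin{proof}
There is a finite surjective morphism $X'\to X$ from a scheme \cite[Th\'eor\`eme~16.6]{LMB}. The composite $X'\to\uX$ is proper and quasi-finite, hence finite. Let $W$ be the normalization of an irreducible component of $(Y\times_{\uX}X')_{\mathrm{red}}$ that dominates $Y$, and let $f$ and $g$ be the induced maps.

Pullback of forms identifies the generic fibers of both $f^*\Omega_X(\log D)$ and $g^*\Omega_Y(\log E)$ with $\Omega_{K(W)/K}$. By duality, (1) says that the first bundle is contained in the second. They agree over $g^{-1}(U)$. Since $W$ is normal, it suffices to check the inclusion at the generic point of each prime divisor $\Gamma\subset g^{-1}(E)$.

As $g$ is finite, $g(\Gamma)$ is a component of $E$. At its generic point choose a local equation $t_1$, and functions $t_2,\dots,t_n$ whose residues form a transcendence basis of the residue field over $K$. Write $g^*t_1=us^e$, with $s$ a local equation of $\Gamma$ and $u$ a unit. We are in characteristic zero, so $ds,dt_2,\dots,dt_n$ is a basis of $\Omega_W$ at $\Gamma$. Moreover $d\log t_1=e\,d\log s+d\log u$, where $e$ is invertible and $d\log u$ is regular. Therefore
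\[
g^*\Omega_Y(\log E)=\Omega_W(\log\Gamma)\quad\text{at the generic point of }\Gamma .
\]
On the other hand, $\Omega_X(\log D)$ is generated \'etale locally by forms $dz$ and $d\log z$. Their pullbacks have at worst logarithmic poles along $\Gamma$. This proves (1).

Both $J$ and $f^{-1}(D)$ are disjoint from $g^{-1}(U)$. Conversely, $g^{-1}(E)$ is a union of prime divisors $\Gamma$. If $\Gamma\not\subset f^{-1}(D)$, then at its generic point
\[
f^*\Omega_X(\log D)\subset\Omega_W\subsetneq\Omega_W(\log\Gamma),
\]
so $\det\theta$ vanishes along $\Gamma$. This proves (2). The last assertion follows by taking determinants.
\end{proof}

Enlarge $S$ so that $(Y,E)$ has a smooth projective model $(\sY,\sE)$ with relative normal crossings, $W$ has a flat projective model $\sW$, and $f$, $g$, $\theta$ extend to the models. Let $\sJ$ be the zero divisor of $\det\theta$ on $\sW$. Enlarging $S$ once more, we may assume that
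\begin{equation}\label{eq:support}
g^{-1}(\sE)=\sJ\cup f^{-1}(\sD)\quad\text{as subsets of }\sW .
\end{equation}

\subsection{Multiplicities along the Jacobian}

Let $x\in X(L)$ lie over $U$, and let $y\in U(L)\subset Y(L)$ be its image. The differential of $\pi$ identifies the $L$-vector spaces $T_x$ and $T_y$. Fix $w$, and keep the notation of \S\ref{ss:ages}. Because $\sY$ is a proper \emph{scheme}, $y$ extends to $\eta\colon\Spec\cO\to\sY$ without any extension of $F$. Put
\[
M_w=\eta^*T_\sY(-\log\sE)\subset T_x\otimes F .
\]

Choose $z\in W(\overline L)$ over $y$. The points $f(z)$ and $x$ have the same image in the coarse space, so they are isomorphic over $\overline L$. Let $L'/L$ be a finite extension over which $z$ and such an isomorphism are defined.

\begin{lemma}\label{lem:local}
We have $M_w\subset\Lambda_w(x)$. The number $j_w=[\Lambda_w(x):M_w\otimes\oO]$ has the following properties.
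\begin{enumerate}
\item For each prime $w'$ of $L'$ over $w$, we have $n_{w'}(\sJ,z)=e(w'|w)\,j_w$.
\item The difference $j_w-\age_w(x)$ is a nonnegative integer.
\item If $w\in\Sigma(x)$, then $y$ meets $E$ at $w$.
\item If $y$ meets $E$ at $w$ and $w\notin\Sigma(x)$, then $j_w\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $L'$ in $\overline F$ over $L$, in a way that induces $w'$. Then $z$ extends to $\tilde z\colon\Spec\oO\to\sW$. The composite $g\tilde z$ is the base change of $\eta$, and $f\tilde z$ is the extension $\xi$ of $x$. Thus $\tilde z^*\theta$ is a homomorphism $M_w\otimes\oO\to\Lambda_w(x)$, and over $\overline F$ it is our identification of $T_y$ with $T_x$. This gives the inclusion. Taking determinants gives (1).

The lattice $M_w$ lies in $T_x\otimes F$, so it is contained in $\Lambda^0_w(x)$. By additivity of the index,
\[
j_w=\age_w(x)+\operatorname{length}_{\cO}\bigl(\Lambda^0_w(x)/M_w\bigr),
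\]
which is (2).

Applying \eqref{eq:support} to the reduction of $\tilde z$, we see that $y$ meets $E$ at $w$ if and only if $j_w>0$ or $x$ meets $D$ at $w$. Since $j_w\geq\age_w(x)$, this gives (3). In the situation of (4), $x$ does not meet $D$ at $w$, so $j_w>0$. Also $\age_w(x)=0$, so $j_w$ is an integer by (2).
\end{proof}

\subsection{The height comparison}

\begin{proposition}\label{prop:compare}
For every finite extension $L/K$ and every $x\in X(L)$ over $U$, with image $y\in Y(L)$, we have
\[
h_{K_X+D}(x)+\frac{1}{[L:K]}\sum_{w\in\Sigma(x)}\bigl(\age_w(x)-1\bigr)\log q_w
\;\leq\; h_{K_Y+E}(y)-N^{(1)}_L(E,y)+O(1).
\]
The implied constant is independent of $L$ and $x$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:FMT} to $z\in W(L')$. By Lemma~\ref{lem:local}(1) and the formula for the class of $J$,
\begin{equation}\label{eq:J}
\frac1{[L:K]}\sum_w j_w\log q_w\;\leq\; h_J(z)+O(1)\;=\;h_{K_Y+E}(y)-h_{K_X+D}(x)+O(1).
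\end{equation}
Let $\Sigma'$ be the set of primes at which $y$ meets $E$. Subtract $N^{(1)}_L(E,y)$ from both sides of \eqref{eq:J}. Since every $j_w$ is nonnegative, the left side becomes at least
\[
\frac1{[L:K]}\sum_{w\in\Sigma'}(j_w-1)\log q_w .
\]
By Lemma~\ref{lem:local}(3), $\Sigma'$ contains $\Sigma(x)$. By part (4), the terms outside $\Sigma(x)$ are nonnegative. By part (2), each remaining term is at least $(\age_w(x)-1)\log q_w$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{thm:B}}

The line bundle $p^*H$ is big, and $h_{p^*H}(y)=h_H(x)+O(1)$. Apply Conjecture~\ref{conj:Vojta} to $Y$, $E$, $p^*H$, $r$ and $\epsilon$, and let $Z_Y$ be the exceptional set. Since $Z_Y\supset E$, the proper closed substack $Z=\pi^{-1}(p(Z_Y))$ contains the complement of $\pi^{-1}(U)$, and so it contains $D$.

Let $[L:K]\leq r$ and let $x\in X(L)$ lie outside $Z$. Then $y\notin Z_Y$ and $K(y)\subset L$. The conjecture and Lemma~\ref{lem:field} give
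\[
h_{K_Y+E}(y)-N_L^{(1)}(E,y)\;\leq\; d_K(L)+\epsilon\, h_H(x)+O(1).
\]
Proposition~\ref{prop:compare} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:A}}

Take $D=0$, $r=1$ and $\epsilon=\delta/2$ in Theorem~\ref{thm:B}. Every prime of positive age occurs in the sum \eqref{eq:edd}. Each of the other primes in that sum contributes $\log q_v>0$. Hence, outside $Z$,
\[
\edd(x)\;\geq\;-h_{K_X}(x)-\sum_{v\in\Sigma(x)}\bigl(\age_v(x)-1\bigr)\log q_v\;\geq\;-\frac\delta2\,h_H(x)-O(1).
\]
If also $\edd(x)+\delta h_H(x)<c$, then $h_H(x)$ is bounded. By {\sc Northcott}'s theorem these points have finitely many images in $\uX$. Add the fibers over those images to $Z$. The result is still a proper closed substack, because $n\geq1$. \qed

\subsection{Root stacks and the proof of Theorem~\ref{thm:C}}

In this subsection $(Y,E)$ is the pair of Theorem~\ref{thm:C}, with $E=\sum E_i$ and $H$ ample on $Y$. The stack $Y_m$ is smooth and proper, has coarse space $Y$, and is isomorphic to $Y$ outside $E$. Write $\edd_m$ for its expected deformation dimension.

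\begin{lemma}\label{lem:root}
For $y\in Y(K)$ outside $E$, put $V(y)=N_K^{(1)}(E,y)-h_{K_Y+E}(y)$. Then
\[
V(y)-O_m(1)\;\leq\;\edd_m(y)\;\leq\; V(y)+\frac1m h_E(y)+O_m(1).
\]
\end{lemma}

\begin{proof}
Assume that $m$ is invertible in $\cO_{K,S}$, and use the root stack of a normal crossings model $(\sY,\sE)$ as a model of $Y_m$. Fix $v\notin S$ and put $n_i=n_v(\sE_i,y)$. The point $y$ is integral on the root stack at $v$ if and only if $m$ divides every $n_i$. Let $s_v=0$ in this case, and $s_v=1$ otherwise.

Near the reduction of $y$, choose \'etale coordinates that include equations $t_i$ of the components through that point. A chart of the root stack is given by $u_i^m=t_i$. The lattice $\Lambda_v(y)$ is spanned by the vectors
\[
\frac{\partial}{\partial u_i}=m\,u_i^{-1}\cdot t_i\frac{\partial}{\partial t_i}
\]
together with the remaining coordinate vectors. The vector $t_i\,\partial/\partial t_i$ is defined over $K_v$, and $u_i$ has valuation $n_i/m$. Therefore $\age_v(y)=\sum_i\{n_i/m\}$, where braces denote fractional parts. The canonical class of $Y_m$ is $K_Y+(1-1/m)E$, so
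\[
\edd_m(y)=-h_{K_Y+E}(y)+\frac1m h_E(y)+\sum_v\Bigl(s_v-\sum_i\{n_i/m\}\Bigr)\log q_v+O_m(1).
\]
Since $s_v=1$ only if $y$ meets $E$ at $v$, the upper bound follows. Applying \eqref{eq:FMT} to $E$ gives
\[
\edd_m(y)\;\geq\;-h_{K_Y+E}(y)+\sum_v\Bigl(s_v+\sum_i\lfloor n_i/m\rfloor\Bigr)\log q_v-O_m(1).
\]
If $y$ meets $E$ at $v$, then either $s_v=1$ or some $n_i$ is a positive multiple of $m$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
{\sc Vojta}'s conjecture for the rational points of $(Y,E)$ says that, for every $\epsilon>0$, we have $V\geq-\epsilon h_H-O(1)$ outside a proper closed subset. If it holds, the lower bound in Lemma~\ref{lem:root} gives the same estimate for $\edd_m$. We conclude by {\sc Northcott}'s theorem, as in the proof of Theorem~\ref{thm:A}.

Conversely, given $\epsilon$, choose $m$ so large that $h_E/m\leq(\epsilon/2)h_H+O(1)$. By hypothesis $\edd_m\geq-(\epsilon/2)h_H$ outside a proper closed subset. There the upper bound in Lemma~\ref{lem:root} gives $V\geq-\epsilon h_H-O(1)$.
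\end{proof}

\subsection{Proof of Corollary~\ref{cor:twists}}

Let $G=\ZZ/\ell\ZZ$ act on $A$ by cyclic shift, and take $X=[A/G]$ and $D=0$. The pullback of $K_X$ to $A$ is trivial, so $h_{K_X}$ is bounded. Let $S$ contain the primes over $\ell$ and the primes of bad reduction of $B$. The tuple $(\tau^jP)_j$ is a $G$-equivariant map $\Spec L\to A$. It therefore defines a point $x\in X(K)$, and $h_H(x)\ll\hat h(P)+1$.

Let $v\notin S$. If $v$ is unramified in $L$, then $x$ is integral at $v$ and has age zero. If $v$ ramifies, inertia acts on the tangent space through a generator of $G$. Each nontrivial $\ell$-th root of unity is then an eigenvalue of multiplicity $\dim B$. By the computation in Lemma~\ref{lem:age}, the age is $a=(\ell-1)\dim B/2$, which exceeds $1$.

Outside a proper closed subset, Theorem~\ref{thm:B} now gives
\[
(a-1)\sum_{v\notin S,\ v\mid\mathfrak d_{L/K}}\log q_v\;\leq\;\epsilon\, h_H(x)+O(1).
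\]
The sum equals $(\ell-1)^{-1}\log N\mathfrak d_{L/K}+O(1)$, because the ramification outside $S$ is tame and the discriminant exponents at $S$ are bounded. For small $\epsilon$ we obtain $C\log N\mathfrak d_{L/K}\leq\frac12\hat h(P)+O(1)$. This gives the required inequality unless $\hat h(P)$ is bounded. There are finitely many such $P$ of degree at most $\ell$, and we add their tuples to $Z$. \qed

\subsection{Proof of Corollary~\ref{cor:Ag}}

Let $X$ be a smooth toroidal compactification, with projective coarse space, of the moduli stack of principally polarized abelian varieties of dimension $g$. Its boundary $D$ has normal crossings, $K_X+D=(g+1)\lambda$, and $\lambda$ is big \cite[Chapters~IV and~V]{FC}. The point $x\in X(L)$ defined by $A$ meets $D$ at $w$ exactly when $A$ does not have potentially good reduction there. At such a prime we use the trivial bound $\age_w(x)-1\geq-1$.

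At any other prime of $\Sigma(x)$, Lemma~\ref{lem:age} computes the age from a tame automorphism of a principally polarized abelian variety, acting nontrivially on the tangent space to moduli. The fixed locus of a tame automorphism in the deformation space is smooth over the Witt vectors. So the variety and its automorphism lift to characteristic zero, with the same exponents $a_i$. For $g\geq5$, {\sc Tai} \cite[\S4]{Tai} proved that every such automorphism satisfies $\sum a_i/e\geq1$, whichever primitive root of unity is used. Hence $\age_w(x)-1\geq0$ at these primes.

Outside a proper closed substack, Theorem~\ref{thm:B} therefore gives
\[
(g+1)\,h_\lambda(A)\;\leq\;\frac1{[L:K]}\sum_w\log q_w+d_K(L)+\epsilon'h_H(x)+O(1),
\]
with $w$ as in the statement. Since $\lambda$ is big, there is a constant $C$, independent of $\epsilon'$, such that $h_H\leq Ch_\lambda+O(1)$ outside a proper closed substack. Take $\epsilon'=\epsilon/C$. \qed

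\end{document}
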